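\documentclass[11pt]{article}
\usepackage[top=2cm,bottom=2.5cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}{|\!|\!|}
\newcommand{\Hy}[1]{$(\mathbf{H}_{#1})$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{A sharp stability criterion for dissipative systems\\ with a fractional noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider differential equations in $\R^d$ driven by a fractional Brownian motion with Hurst index $H>\frac12$. The zero solution is shown to be pathwise exponentially stable once the dissipation rate of the drift exceeds $\kappa d^{1/H-1}\sigma^{1/H}$ on time average, where $\sigma$ is the Lipschitz constant of the diffusion coefficient. No bound on the size or growth of the drift is needed, and the criterion is optimal up to the constant $\kappa$. The dimension factor disappears for linear systems and for each fixed initial value. As an application we obtain a random pullback attractor.
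\end{abstract}

\textbf{Keywords}: fractional Brownian motion, Young integral, monotone drift, exponential stability, random attractor.

\section{Introduction}

This paper is concerned with the stability of the zero solution of the Young equation
\begin{equation}\label{eq}
dx(t)=b(t,x(t))dt+g(t,x(t))dB(t),\qquad x(0)=x_0\in\R^d,
\end{equation}
where $B$ is an $m$-dimensional fractional Brownian motion with Hurst index $H\in(\frac12,1)$. The coefficients vanish at $x=0$ and satisfy
\begin{equation}\label{hs}
\langle x-y,b(t,x)-b(t,y)\rangle\le-h(t)\|x-y\|^2,\qquad \|g(t,x)-g(t,y)\|\le\sigma(t)\|x-y\|.
\end{equation}
For an It\^o equation with a scalar Brownian motion, \eqref{hs} gives $\frac{d}{dt}E\|x\|^2\le(\sigma^2-2h)E\|x\|^2$. Each solution therefore decays if $h>\sigma^2/2$ on average, however large the drift may be.

The known criteria for fractional noise do not have this feature. Duc, Hong and Cong \cite{DHC} treat $b=A(t)x+F(t,x)$ and $g=C(t)x$, with a driving path $\omega$ of finite $p$-variation, $p<2$. Their main theorem gives exponential stability if
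\begin{equation}\label{old}
h_0>K(1+4\hat G)\,\hat C\,\big[\Gamma(\omega,2)+\Gamma(\omega,4)^2+\Gamma(\omega,2p+2)^{p+1}\big].
\end{equation}
Here $h_0$ is the mean dissipation rate, $K$ is the Young--Loeve constant, and $\hat C$ and $\Gamma$ are power means of variation norms of $C$ and $\omega$. Moreover $\hat G\ge8^p\hat A^p$, where $\hat A$ is a power mean of $\|A\|+\mathrm{Lip}(F)$. Thus adding a fast rotation to the drift destroys \eqref{old}, although it leaves $h_0$ unchanged.

The later criterion of Duc and Hong \cite{DH} allows nonlinear $g$, but it too deteriorates with $\|A\|+\mathrm{Lip}(F)$. The results for rough noise in \cite{Duc,DHC2} require the part of the drift perpendicular to $x$ to grow at most linearly. Duc and Jost \cite{DJ} replace this by the existence of a strong Lyapunov function, for bounded $g$. Even the non-explosion theorems of \cite{RS,LY} restrict the growth of the drift.

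We prove in Theorem \ref{main} that the size of the drift is irrelevant. The zero solution is pathwise exponentially stable whenever
\begin{equation}\label{new}
\liminf_{t\to\infty}\frac1t\int_0^t\Big[h(s)-\kappa\,d^{\frac1H-1}\sigma(s)^{\frac1H}\Big]ds>0,
\end{equation}
where $\kappa$ depends only on $H$ and $m$. It is natural to ask whether the factor $d^{1/H-1}$ can be removed as well. Theorem \ref{free} shows that it can if the initial value is fixed in advance, and hence for linear systems. For pathwise stability of nonlinear systems it cannot: by Theorem \ref{sharp}, both the power of $\sigma$ and the power of $d$ in \eqref{new} are optimal. Some power of $d$ is needed even for the systems of \cite{DHC}.

Our method compares the solution, on every dyadic time interval, with the flow of the drift alone. This flow may be very fast, but it does not increase distances, so Wiener integrals along it can be bounded uniformly in the starting point. The energy inequality then gives a quadratic recursion for the errors, which closes because $H>\frac12$.

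Several ingredients come from elsewhere. The dyadic telescoping is that of the sewing lemma \cite{Gub}. Estimating a random field first and then arguing path by path goes back to Davie \cite{Davie} and Catellier and Gubinelli \cite{CG}. Chaining over initial values is standard for Brownian flows \cite{Sch}. Hairer and Li \cite{HL} use conditional Wiener integrals to handle rapidly varying integrands. Dareiotis, Haress and L\^e \cite{DHL} use local comparison with a dissipative flow, for additive noise.

Finally, the estimates are applied in Theorem \ref{attractor} to autonomous systems without an equilibrium. These possess a random pullback attractor under the same criterion.

\section{Preliminaries}

We write $\|\cdot\|$ for the Euclidean and operator norms, and $\cB_R$ for the closed ball of radius $R$ about $0$. Put
\[
\gamma:=\tfrac12\big(H+\tfrac12\big)\in\big(\tfrac12,H\big),\qquad \rho:=\frac{2}{H-\gamma}>4 .
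\]
The letter $c$ denotes positive constants that depend only on $H$ and $m$ and may change from line to line.

\subsection{Young integral}

We recall some facts from \cite[Chapters 5 and 6]{FV}. A \emph{control} is a continuous superadditive function $w(s,t)\ge0$ that vanishes on the diagonal. Let $y$ and $\omega$ be continuous, of finite $q$- and $p$-variation respectively, with $\frac1p+\frac1q>1$. Then $\int y\,d\omega$ is the limit of its Riemann sums, and
\begin{equation}\label{YL}
\Big\|\int_s^ty\,d\omega-y(s)[\omega(t)-\omega(s)]\Big\|\le K_{p,q}\tn y\tn_{q\text{-var},[s,t]}\tn\omega\tn_{p\text{-var},[s,t]} .
\end{equation}
The integral is continuous along uniformly convergent sequences of integrands with bounded $q$-variation. The usual chain rule holds for paths of finite $p$-variation, $p<2$.

Fix $q\ge2$ with $\frac1q+H>1$, and then $p\in(\frac1H,\frac1\gamma)$ with $\frac1p+\frac1q>1$. We discard the null set on which $B$ is not locally $\frac1p$-H\"older. A \emph{solution} of \eqref{eq} on an interval is a continuous path of locally finite $q$-variation that satisfies the integral form of the equation. By \eqref{YL}, solutions are locally $\frac1p$-H\"older. The numbers $p,q$ will not enter any constant.

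\subsection{Gaussian estimates}

For a bounded deterministic function $f$ with values in $\R^m$ and compact support, the Wiener integral satisfies (see \cite{MMV})
\begin{equation}\label{HLS}
E\Big(\int\langle f,dB\rangle\Big)^2=H(2H-1)\iint\langle f(s),f(t)\rangle|t-s|^{2H-2}dsdt\le c\|f\|_{L^{1/H}}^2 .
\end{equation}
If $f$ is continuous and of finite $q$-variation on an interval, its Wiener and Young integrals over that interval agree almost surely, since both are limits of the same Riemann sums.

Let $(X_i)$ be a countable centered Gaussian family containing $0$. Put $X^*=\sup|X_i|$ and $v=\sup EX_i^2$, and let $\mathcal N(\eps)$ be the number of $L^2$-balls of radius $\eps$ needed to cover the family. The inequalities of Dudley and Borell--TIS \cite[Theorems 1.3.3 and 2.1.1]{AT} state that
\begin{equation}\label{gauss}
EX^*\le c\int_0^\infty\sqrt{\log\mathcal N(\eps)}\,d\eps,\qquad \mP(X^*>EX^*+u)\le e^{-u^2/2v}\quad(u>0).
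\end{equation}
In particular $\|X^*\|_{L^2}\le EX^*+c\sqrt v$.

We realize $B$ by the Mandelbrot--Van Ness formula \cite{MvN},
\[
B(t)=c_H\int_\R\big[(t-v)_+^{H-1/2}-(-v)_+^{H-1/2}\big]dW(v),
\]
and denote by $(\cF_t)$ the completed filtration generated by the increments of the Wiener process $W$. The next two lemmas are proved in the Appendix.

\begin{lemma}\label{orth}
Let $f_1,\dots,f_n$ be bounded deterministic functions supported in non-overlapping compact intervals, with $\int f_i\,dt=0$ for each $i$. Then
$E\big(\sum_i\int\langle f_i,dB\rangle\big)^2\le c\sum_i\|f_i\|^2_{L^{1/H}}$.
\end{lemma}

\begin{lemma}\label{cond}
There is a stationary ergodic process $\eta\ge0$ with $E\eta(0)^\rho\le c$ and the following property. Let $J=[u,u']$ have length at most $\tau\le1$. Let $f$ be a bounded $\cF_u$-measurable process on $J$, with continuous paths of finite $q$-variation and $\|f\|_{L^2(J)}^2\le\tau$. Then almost surely
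\[
\Big|\int_J\langle f,dB\rangle\Big|\le c\,\tau^\gamma\|\eta\|_{L^\rho(J)}+|Z(f)|,
\]
where $Z(f)$ is $\cF_{u'}$-measurable and, given $\cF_u$, is centered Gaussian with variance at most $c\tau^{2H}$.
\end{lemma}

\section{Exponential stability of Young equations with a monotone drift}

We use the stability notion of \cite{DHC}.

\begin{definition}
The zero solution of \eqref{eq} is \emph{pathwise exponentially stable} if the following holds for almost every path of $B$. For each $\eps>0$ there is $r>0$ such that all solutions with $\|x_0\|<r$ satisfy $\sup_{t\ge0}\|x(t)\|<\eps$ and $\limsup_{t\to\infty}\frac1t\log\|x(t)\|<0$.
\end{definition}

The coefficients are deterministic, and our assumptions on them are as follows.
\medskip

\Hy1 $b$ is continuous, $b(t,0)\equiv0$, and the first inequality in \eqref{hs} holds with a continuous $h:\R_+\to\R$.
\smallskip

\Hy2 $g:\R_+\times\R^d\to\R^{d\times m}$ satisfies the second inequality in \eqref{hs} with a continuous $\sigma\ge0$. For all $T,R>0$ there is a control $w$ with $\|g(t,x)-g(s,x)\|^q\le w(s,t)$ for $s\le t\le T$ and $x\in\cB_R$.
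\smallskip

\Hy3 $g(t,0)\equiv0$.

\begin{remark}\label{rem}
(i) The systems of \cite{DHC} satisfy these assumptions. One takes $\sigma(t)=\|C(t)\|$, and for $h(t)$ the dissipation rate of $A(t)$ minus the Lipschitz constant of $F(t,\cdot)$.

(ii) Our estimates hold for every solution, as long as it is defined, and uniqueness is not used. Suppose that $b$ is locally Lipschitz, and that $g=C(t)x$ or $g=g(x)$ is of class $C^2$. Truncating the coefficients and applying \cite{CDH,DHC} gives a unique maximal solution. It depends continuously on the data, and it can cease to exist only by becoming unbounded. Theorem \ref{main} then shows that almost surely all solutions are global.

(iii) Put $e(t)=\exp\int_0^th$. The path $e(t)x(t)$ solves \eqref{eq} with coefficients $h(t)x+e(t)b(t,x/e(t))$ and $e(t)g(t,x/e(t))$. These satisfy the assumptions with $h\equiv0$ and the same $\sigma$. So it suffices to treat $h\equiv0$.
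\end{remark}

Assume \Hy1 and \Hy2 with $h\equiv0$. The equation $\dot v=b(t,v)$ then has a unique global forward flow $S_{t,s}$, and
\begin{equation}\label{flow}
S_{t,s}0=0,\qquad\|S_{t,s}z-S_{t,s}z'\|\le\|z-z'\|.
\end{equation}
Define $G(r,x,v):=g(r,x)^{\rm T}(x-v)$ and, for $r\ge u$,
\[
f^u_{z,z',v}(r):=G(r,S_{r,u}z,S_{r,u}v)-G(r,S_{r,u}z',S_{r,u}v).
\]
If $\|g(r,0)\|\le\sigma(r)R$ and all points lie in $\cB_R$, then
\begin{equation}\label{Glip}
\begin{aligned}
\|G(r,x,v)-G(r,x',v')\|&\le R\sigma(r)\big(4\|x-x'\|+2\|v-v'\|\big),\\
\|f^u_{z,z',v}(r)\|&\le4R\sigma(r)\|z-z'\|.
\end{aligned}
\end{equation}

A \emph{clock} is a $C^1$ function $\Theta$ of time that starts at $0$ and has $\Theta'>0$. The \emph{dyadic intervals} of generation $k\ge0$ are $J=\Theta^{-1}([i2^{-k},(i+1)2^{-k}])$. We put $\tau_J=2^{-k}$ and write $J^-,J^+$ for the left and right children of $J$. The intervals of generation $0$ are $\Delta_n=\Theta^{-1}([n,n+1])$.

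Given a solution $x$ on a dyadic interval $I=[s,t]$, put
\[
\delta_I:=\|x(t)-S_{t,s}x(s)\|.
\]
For a dyadic $J\subset I$ with $J^-=[u_0,u]$, put
\begin{equation}\label{fIJ}
f_{I,J}:=f^u_{z,z',v},\qquad\text{where }z=x(u),\quad z'=S_{u,u_0}x(u_0),\quad v=S_{u,s}x(s).
\end{equation}
Note that $\|z-z'\|=\delta_{J^-}$, and that $z,z',v\in\cB_R$ if $x(I)\subset\cB_R$. The following lemma is deterministic.

\begin{lemma}\label{det}
Assume \Hy1 and \Hy2 with $h\equiv0$. Let $x$ be a solution on a subinterval of $\Delta_0\cup\dots\cup\Delta_{N-1}$ which starts in $\cB_{R_0}$ and reaches the norm $2^\ell R_0$, where $R_0>0$ and $\ell\ge1$ is an integer. Let $\Lambda_{n,j}\ge0$, $j\ge1$, be numbers such that
\begin{equation}\label{hyp}
\int_{J^+}\langle f_{I,J},dB\rangle\le\Lambda_{n,j}\,R\,\tau_J^\gamma\big(\delta_{J^-}+R\tau_J^\gamma\big),\qquad R=2^jR_0,
\end{equation}
whenever $J\subset I\subset\Delta_n$ are dyadic, $x$ is defined on $I$, and $x(I)\subset\cB_R$. Then there are integers $1\le j_0\le\dots\le j_{N-1}\le\ell$ with
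\[
\ell\le c\sum_{n=0}^{N-1}(1+\Lambda_{n,j_n})^{1/\gamma}.
\]
\end{lemma}

\begin{proof}
Let $s_j$ be the first time at which $\|x\|=2^jR_0$, for $0\le j\le\ell$. We first bound the length of an interval $[s_{j-1},s_j]$ that lies in a single $\Delta_n$. Write $R=2^jR_0$ and $\Lambda=\Lambda_{n,j}$, and put
\[
M:=\sup\big\{\delta_I/(R\tau_I^\gamma):\ I\subset[s_{j-1},s_j]\text{ dyadic}\big\}.
\]
This is finite, because $x$ is $\gamma$-H\"older and $b$ is locally bounded.

Take such an interval $I=[s,t]$, of generation $k$, and let $v(r)=S_{r,s}x(s)$. The chain rule and \Hy1 give
\begin{equation}\label{energy}
\delta_I^2\le2\int_I\langle G(r,x(r),v(r)),dB(r)\rangle .
\end{equation}
For $l\ge k$ define
\[
\Sigma_l:=\sum_{J=[u_0,u_1]}\int_J\langle G(r,S_{r,u_0}x(u_0),v(r)),dB(r)\rangle,
\]
where $J$ runs over the $2^{l-k}$ subintervals of $I$ of generation $l$. Then $\Sigma_k=0$, since $G(r,v,v)=0$. By the flow property, $\Sigma_{l+1}-\Sigma_l=\sum_J\int_{J^+}\langle f_{I,J},dB\rangle$.

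On each $J$, the integrands in $\Sigma_l$ and in \eqref{energy} agree at the left endpoint. Their $q$-variations on $J$ are at most $\bar w(J)^{1/q}$, and that of order $p$ of $B$ is at most $\bar w(J)^{1/p}$, for some control $\bar w$ independent of $l$. By \eqref{YL}, $\Sigma_l$ differs from the integral in \eqref{energy} by at most $2K_{p,q}\sum_J\bar w(J)^{1/p+1/q}$, which tends to $0$ as $l\to\infty$. Hence \eqref{hyp} yields
\[
\delta_I^2\le2\Lambda R^2(M+1)\sum_{l\ge k}2^{l-k}2^{-2l\gamma}=\frac{2\Lambda(M+1)}{1-2^{1-2\gamma}}\,R^2\tau_I^{2\gamma}.
\]
Thus $M^2\le c\Lambda(M+1)$, and so $M\le c(1+\Lambda)$.

By \eqref{flow} we have $\|x(t)\|\le\|x(s)\|+\delta_I$. An interval with dyadic endpoints is a finite union of non-overlapping dyadic intervals, at most two of each generation. Summing over them and using continuity, we get $R/2\le cMR\,[\Theta(s_j)-\Theta(s_{j-1})]^\gamma$. That is,
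\begin{equation}\label{double}
[\Theta(s_j)-\Theta(s_{j-1})]^{-1}\le c(1+\Lambda_{n,j})^{1/\gamma}.
\end{equation}

Now let $\nu_n$ be the number of intervals $[s_{j-1},s_j]$ contained in $\Delta_n$. At most $N-1$ of the intervals lie in no $\Delta_n$, so $\ell\le N+\sum_n\nu_n$. If $\nu_n\ge1$, one of the intervals in $\Delta_n$ has $\Theta$-length at most $1/\nu_n$. Call its index $j_n$. Then \eqref{double} gives $\nu_n\le c(1+\Lambda_{n,j_n})^{1/\gamma}$. These indices increase with $n$, and we choose the remaining $j_n$ so that the whole sequence is nondecreasing.
\end{proof}

We next estimate the numbers $\Lambda_{n,j}$ for all solutions at once.

\begin{proposition}\label{tail}
There are $\kappa,c_0>0$, depending only on $H$ and $m$, with the following property. Assume \Hy1 and \Hy2 on $[a,a']$, with $h\equiv0$ and $\|g(t,0)\|\le\sigma(t)R_0$ for some $R_0>0$. Let $N$ be an integer with
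\[
d^{\frac1H-1}\int_a^{a'}\sigma(s)^{\frac1H}ds<N .
\]
Then, outside an event of probability at most $2\exp(-c_0N^{2-2H})$, every solution on a subinterval of $[a,a']$ that starts in $\cB_{R_0}$ stays in the ball of radius $e^{\kappa N}R_0$.
\end{proposition}

\begin{proof}
There are three steps. {\bf Step 1} splits each integral into two parts. One is bounded independently of the solution, and the other has variance of order $1/d$. {\bf Step 2} takes the supremum over the state space, which costs a factor $\sqrt d$ in the second part only. {\bf Step 3} sums over time and applies Lemma \ref{det}.

Adding a positive constant to $\sigma$, we may assume that $\Theta(t)=d^{1/H-1}\int_a^t\sigma^{1/H}$ is a clock with $\Theta(a')=N$.
\medskip

{\bf Step 1.} Cut each dyadic $J$ into $d$ intervals $J_1,\dots,J_d$ of equal $\Theta$-length. Then
\begin{equation}\label{piece}
\|\sigma\|_{L^{1/H}(J_i)}=\tau_J^H/d,\qquad\|\sigma\|_{L^{1/H}(J)}\le\tau_J^H .
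\end{equation}
For a bounded deterministic $f:J\to\R^m$, let $\pi f$ be the function equal to $\sigma\cdot\int_{J_i}f\big/\int_{J_i}\sigma$ on $J_i$. Put
\[
X_J(f):=\int_J\langle f-\pi f,dB\rangle,\qquad P_J:=\sum_{i=1}^d\Big\|\int_{J_i}\sigma\,dB\Big\| .
\]
If $\|f\|\le\sigma$ on $J$, then almost surely
\begin{equation}\label{split}
\Big|\int_J\langle f,dB\rangle\Big|\le P_J+|X_J(f)|.
\end{equation}
The function $f-\pi f$ has integral zero on each $J_i$ and is bounded by $2\sigma\|f/\sigma\|_\infty$. Therefore Lemma \ref{orth}, \eqref{HLS} and \eqref{piece} give
\begin{equation}\label{var}
\|X_J(f)\|_{L^2}\le c\,d^{-1/2}\tau_J^H\|f/\sigma\|_\infty,\qquad\|P_J\|_{L^\rho}\le c\,\tau_J^H .
\end{equation}
Define $P_n:=\sup_{J\subset\Delta_n}\tau_J^{-\gamma}P_J$. Then $EP_n^\rho\le c\sum_k2^k2^{-k\rho(H-\gamma)}\le c$.
\medskip

{\bf Step 2.} Fix $j\ge1$ and $R=2^jR_0$. For a dyadic $J$ with left endpoint $u$, consider the functions
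\begin{equation}\label{family}
f=\frac{f^u_{z,z',v}}{4R\,(\|z-z'\|+R\tau_J^\gamma)}\quad\text{on }J,\qquad z,z',v\in\cB_R .
\end{equation}
By \eqref{Glip} they satisfy $\|f\|\le\sigma$. Suppose each of $z,z',v$ is moved by at most $\eps R$. By \eqref{flow} and \eqref{Glip}, the numerator changes by at most $12R^2\sigma\eps$ and the denominator by at most $8R^2\eps$. So $f/\sigma$ changes by at most $5\eps\tau_J^{-\gamma}$. If $J$ has generation $k$ and $\eps\le1$, the family \eqref{family} is therefore covered by $(15\cdot2^k/\eps)^{3d}$ balls of radius $\eps$ in the norm $\|f/\sigma\|_\infty$.

Let $Q^k_{n,j}$ be the supremum of $|X_J(f)|$ over the $2^k$ intervals $J\subset\Delta_n$ of generation $k$ and over a countable dense set of parameters in \eqref{family}. By \eqref{gauss} and \eqref{var},
\[
\|Q^k_{n,j}\|_{L^2}\le c\,d^{-1/2}2^{-kH}\int_0^1\sqrt{k+3d\log(15\cdot2^k/\eps)}\,d\eps\le c\,2^{-kH}\sqrt{k+1}.
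\]
Hence $Q_{n,j}:=\sup_k2^{k\gamma}Q^k_{n,j}$ satisfies $EQ_{n,j}^2\le c$.

By \eqref{split}, almost surely the Young integral satisfies $|\int_J\langle f,dB\rangle|\le\tau_J^\gamma(P_n+Q_{n,j})$ for all $n$, $j$, $J\subset\Delta_n$ and all parameters in the dense sets. By continuity of the Young integral, this extends to all parameters in \eqref{family}. Applying it to $J^+$, we find that almost surely \emph{every} solution satisfies \eqref{hyp} with
\[
\Lambda_{n,j}=4(P_n+Q_{n,j}).
\]

{\bf Step 3.} The variable $\mathbf P=(\sum_{n<N}P_n^2)^{1/2}$ has mean at most $c\sqrt N$. It is a countable supremum of Gaussian variables
\[
\sum_na_n\tau_{J(n)}^{-\gamma}\int_{J(n)}\langle f_n,dB\rangle,\qquad\text{where }\sum_na_n^2\le1,\quad J(n)\subset\Delta_n,\quad\|f_n\|\le\sigma .
\]
By \eqref{HLS} and \eqref{piece}, their variances are at most $c(\sum_n|a_n|^{1/H})^{2H}\le cN^{2H-1}$. So \eqref{gauss} gives $\mathbf P\le c\sqrt N$ outside an event of probability at most $\exp(-c_0N^{2-2H})$. We may take $c_0\le1$.

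Next fix a sequence $\mathbf j=(j_n)_{n<N}$. The variable $\mathbf Q(\mathbf j)=(\sum_{n<N}Q_{n,j_n}^2)^{1/2}$ also has mean at most $c\sqrt N$. It is a countable supremum of Gaussian variables $\sum_na_n\tau_{J(n)}^{-\gamma}X_{J(n)}(f_n)$ under the same constraints. By Lemma \ref{orth} and \eqref{piece}, these have variance at most $c$, uniformly in $N$.

Let $L\ge1$ be an integer. By \eqref{gauss}, $\mP(\mathbf Q(\mathbf j)>c\sqrt{LN})\le e^{-3LN}$ for a suitable $c$. There are at most $4^{LN}$ nondecreasing sequences $\mathbf j$ with values in $\{1,\dots,LN\}$. So, outside an event of probability at most $\exp(-c_0N^{2-2H})+e^{-N}$, all of them satisfy
\[
\sum_{n<N}(1+\Lambda_{n,j_n})^2\le cLN ,
\]
with $c$ independent of $L$. Suppose this holds and some solution goes from $\cB_{R_0}$ to the norm $2^{LN}R_0$. Lemma \ref{det} and H\"older's inequality then give $LN\le cNL^{1/(2\gamma)}$. Since $2\gamma>1$, this is false for a large enough $L=L(H,m)$. We take $\kappa=L\log2$.
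\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Assume \Hy1--\Hy3, and let $\kappa=\kappa(H,m)$ be as in Proposition \ref{tail}. For each $\eps\in(0,1)$ there is a finite random variable $\xi_\eps$ such that, almost surely, every solution of \eqref{eq} satisfies
\begin{equation}\label{bound}
\|x(t)\|\le\xi_\eps\max\big\{\|x_0\|^{1-\eps},\|x_0\|^{1+\eps}\big\}\exp\int_0^t\Big[\kappa\,d^{\frac1H-1}\sigma(s)^{\frac1H}-h(s)\Big]ds
\end{equation}
on its whole interval of existence. In particular, under \eqref{new} the zero solution is pathwise exponentially stable and attracts all solutions at an exponential rate.
\end{theorem}

\begin{proof}
By Remark \ref{rem}(iii) we may take $h\equiv0$. Put $\Theta(t)=d^{1/H-1}\int_0^t\sigma^{1/H}$. For integers $N\ge1$ and $j$, apply Proposition \ref{tail} with $R_0=e^j$ on compact intervals increasing to $\{t:\Theta(t)<N\}$. By Fatou's lemma, outside an event of probability at most $2\exp(-c_0N^{2-2H})$, all solutions satisfy
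\begin{equation}\label{impl}
\|x_0\|\le e^j,\quad\Theta(t)<N\quad\Longrightarrow\quad\|x(t)\|\le e^{j+\kappa N}.
\end{equation}
These probabilities are summable over the pairs $(N,j)$ with $|j|\le N^2$. By the Borel--Cantelli lemma there is an almost surely finite $N_0$ such that \eqref{impl} holds whenever $N\ge N_0$ and $|j|\le N^2$.

Given $j$ and $t$, choose the least integer $N>N_0+\sqrt{|j|}+\Theta(t)$. Then $\|x_0\|\le e^j$ implies
\[
\|x(t)\|\le\exp\big\{j+\kappa\sqrt{|j|}+\kappa(N_0+1)+\kappa\Theta(t)\big\}.
\]
If $x_0=0$, let $j\to-\infty$. Otherwise take $j=\lceil\log\|x_0\|\rceil$ and use $\kappa\sqrt{|j|}\le\eps|j|+\kappa^2/(4\eps)$. This proves \eqref{bound}. Under \eqref{new}, the last factor in \eqref{bound} is bounded and decays exponentially.
\end{proof}

Theorem \ref{main} covers initial values chosen with knowledge of the whole noise path. If they are excluded, the dimension plays no role.

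\begin{theorem}\label{free}
Assume \Hy1--\Hy3 and $\bar\sigma^2:=\limsup_{t\to\infty}\frac1t\int_0^t\sigma^2ds<\infty$. There is $\kappa_1=\kappa_1(H,m)$ such that each $(\cF_t)$-adapted solution on $\R_+$ satisfies, almost surely,
\[
\limsup_{t\to\infty}\frac1t\log\|x(t)\|\le\kappa_1\bar\sigma^{1/H}-\liminf_{t\to\infty}\frac1t\int_0^th(s)ds .
\]
\end{theorem}

\begin{proof}
Again let $h\equiv0$. For $\lambda>0$, the path $x(\lambda t)$ solves an equation of the same type. Its noise is the fractional Brownian motion $\lambda^{-H}B(\lambda t)$, and $\sigma(t)$ is replaced by $\lambda^H\sigma(\lambda t)$. It therefore suffices to bound the left-hand side by $c$ when $\bar\sigma<1$, and then let $1/\lambda$ decrease to $\bar\sigma^{1/H}$.

Use the clock $\Theta(t)=\int_0^t(1+\sigma^2)ds$. Then $t\le\Theta(t)\le2t$ for large $t$. Every dyadic $J$ has length at most $\tau_J$, and $\int_J\sigma^2\le\tau_J$.

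Let $J\subset I\subset\Delta_n$ be dyadic. The points $z,z',v$ in \eqref{fIJ} are $\cF_u$-measurable, where $u$ is the left endpoint of $J^+$. Let $R'$ be the largest of their norms. On $J^+$ put $\hat f_{I,J}=f_{I,J}/(4R'\delta_{J^-})$, with $\hat f_{I,J}=0$ if $\delta_{J^-}=0$. By \eqref{Glip} we have $\|\hat f_{I,J}\|\le\sigma$. Lemma \ref{cond} shows that \eqref{hyp} holds for all $R_0$ and $j$ with $\Lambda_{n,j}=c(Y_n+Z_n)$, where
\[
Y_n:=\|\eta\|_{L^\rho(\Delta_n)},\qquad Z_n:=\sup_{J\subset I\subset\Delta_n}\tau_J^{-\gamma}|Z(\hat f_{I,J})| .
\]
Lemma \ref{det}, with $R_0=1+\|x_0\|$, now gives
\begin{equation}\label{sum}
\sup_{\Theta(t)\le N}\log\|x(t)\|\le\log R_0+c\sum_{n<N}\big(1+Y_n^\rho+Z_n^2\big).
\end{equation}

By Birkhoff's theorem, $\frac1N\sum_{n<N}Y_n^\rho\le\frac1N\int_0^N\eta^\rho dt\to E\eta(0)^\rho\le c$. Write $\Delta_n=[t_n,t_{n+1}]$. The variable $Z_n$ is $\cF_{t_{n+1}}$-measurable. There are $(k+1)2^k$ pairs $J\subset I\subset\Delta_n$ with $J$ of generation $k$, so
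\[
E\big(Z_n^\rho\,|\,\cF_{t_n}\big)\le c\sum_k(k+1)2^k2^{-k\rho(H-\gamma)}\le c .
\]
Thus $Z_n^2-E(Z_n^2|\cF_{t_n})$ are martingale differences bounded in $L^2$. The strong law of large numbers gives $\limsup\frac1N\sum_{n<N}Z_n^2\le c$. Dividing \eqref{sum} by $N$ completes the proof.
\end{proof}

\begin{corollary}\label{linear}
Suppose in addition that $b$ and $g$ are linear in $x$. Then, in every dimension, the zero solution is pathwise exponentially stable if $\liminf_{t\to\infty}\frac1t\int_0^th\,ds>\kappa_1\bar\sigma^{1/H}$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{free} to the $d$ columns of the fundamental matrix.
\end{proof}

\begin{remark}
(i) For the systems of \cite{DHC}, Jensen's inequality gives $\bar\sigma\le\hat C$ and shows that \eqref{new} follows from $h_0>\kappa d^{1/H-1}\hat C^{1/H}$. In contrast to \eqref{old}, the quantity $\hat A$ may be infinite, and the threshold for weak noise is of order $\hat C^{1/H}$ instead of $\hat C$. Criterion \eqref{new} does not involve the variation of $C$ either. Condition \eqref{old} remains useful for non-Gaussian paths, and for nonlinear systems of high dimension whose drift has moderate size.

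(ii) The proof of Theorem \ref{main} uses only Gaussianity, H\"older continuity, and the upper bounds in \eqref{HLS} and Lemma \ref{orth}. It therefore applies to any continuous centered Gaussian noise whose Wiener integrals have variances no larger than those of $B$. The stationary fractional Ornstein--Uhlenbeck process is an example.
\end{remark}

\section{Optimality of the criteria}

We call $\limsup_{t\to\infty}\frac1t\log\|x(t)\|$ the \emph{exponent} of a solution $x$.

\begin{theorem}\label{sharp}
Let $m=1$. There is $\kappa_0=\kappa_0(H)>0$ such that, for every $d\ge2$ and every constant $\sigma>0$, there are systems of the following kinds. Each satisfies \Hy1--\Hy3 and has a globally Lipschitz drift.
\begin{enumerate}
\item[(i)] An autonomous linear system with $h=\kappa_0\sigma^{1/H}$, in which the solution from some deterministic initial value almost surely has a positive exponent.
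\item[(ii)] A system with $h=\kappa_0d^{1/H-1}\sigma^{1/H}$ in which, almost surely, solutions with a positive exponent start arbitrarily close to $0$.
\item[(iii)] A system with the same instability, with $g=C(t)x$ and $h=\kappa_0d^{(1/H-1)/4}\sigma^{1/H}$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf Step 1} proves (i). {\bf Step 2} builds a flow on a sphere whose initial value encodes $k$ signs per unit of time. In {\bf Step 3} these signs are matched to the noise, which gives (ii). {\bf Step 4} adapts the construction to a linear diffusion coefficient.

We begin with a reduction. Suppose a system with constants $h=-c_1$ and $\sigma_1$ has solutions of exponent at least $c_1+2$. Multiplying the solutions by $e^{-(c_1+1)t}$, as in Remark \ref{rem}(iii), gives a system with $h=1$ and exponent at least $1$. The time change $t\mapsto\lambda t$ with $\lambda^H\sigma_1=\sigma$ then gives an unstable system with constants $\sigma$ and $h=(\sigma/\sigma_1)^{1/H}$. The dimension can be increased by adding noiseless coordinates with drift $-hx$.

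It is therefore enough to achieve $\sigma_1\le c$ in dimension $2$ for (i). For (ii) we need $\sigma_1\le ck^{H-1}$ in dimension $2k+1$, $k\ge1$. For (iii) we need the same bound in dimension at most $30k^4$, $k\ge2$. The finitely many remaining dimensions are covered by (i), after decreasing $\kappa_0$.
\medskip

{\bf Step 1.} Let $Z=\sigma_1B$ and consider
\begin{equation}\label{coop}
dx_1=(x_2-x_1)dt+x_1dZ,\qquad dx_2=(x_1-x_2)dt-x_2dZ,\qquad x(0)=(1,1),
\end{equation}
for which $h=0$. The pair $(e^{-Z}x_1,e^Zx_2)$ solves a linear ordinary differential equation with positive off-diagonal coefficients, so $x_1,x_2>0$. For $z=\log(x_1/x_2)$ we find
\[
dz=-2\sinh z\,dt+2dZ,\qquad d\log(x_1x_2)=2(\cosh z-1)dt .
\]
Let $\phi(t)$ be the distance from $t$ to the nearest integer. Integrating by parts and using $|z|\le|\sinh z|\le\cosh z$, we get
\[
\Big|\int_n^{n+1}\phi\,dZ\Big|=\frac12\Big|\int_n^{n+1}(2\phi\sinh z-\phi'z)dt\Big|\le\int_n^{n+1}\cosh z\,dt .
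\]
Since $\|x\|^2\ge x_1x_2$, the ergodic theorem shows that the exponent is at least $E|\int_0^1\phi\,dZ|-1$. This exceeds $2$ for a large enough $\sigma_1=\sigma_1(H)$.
\medskip

{\bf Step 2.} By volume comparison, the unit ball of $\R^k$ contains points $v_a$, $a\in\{\pm1\}^k$, at mutual distance at least $\frac12$. Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,\frac23]$ and to $0$ on $[1,\infty)$. For a sequence $\alpha=(\alpha_n)_{n\ge0}$ in $\{\pm1\}^k$, define
\[
y^\alpha(t)=\Big(\sum_{l\ge0}10^{t-l}\chi(t-l)v_{\alpha_l},\ \sum_{l\ge0}10^{l-t}\chi(1+l-t)v_{\alpha_l}\Big)\in\R^{2k}.
\]
These curves and their first two derivatives are bounded by an absolute constant.

Let $t\in[n,n+1]$. The first sum involves only $l\ge n$, and the second only $l\le n$. In these ranges the cutoff equals $1$ for $l\ne n$, and for $l=n$ it equals $1$ in at least one of the two sums. Hence, if $\alpha_n=\beta_n$, then $\|\dot y^\alpha-\dot y^\beta\|=\log10\,\|y^\alpha-y^\beta\|$ at time $t$. If $\alpha_n\ne\beta_n$, then $\|y^\alpha-y^\beta\|\ge\frac1{10}(\frac12-\frac29)$.

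It follows that the unit vectors $z^\alpha=(1,y^\alpha)/\|(1,y^\alpha)\|\in\R^{2k+1}$ satisfy, with $c$ independent of $k$,
\begin{equation}\label{code}
\begin{gathered}
\|\dot z^\alpha\|+\|\ddot z^\alpha\|\le c,\qquad\|\dot z^\alpha(t)-\dot z^\beta(t)\|\le c\|z^\alpha(t)-z^\beta(t)\|,\\
\|z^\alpha(t)-z^\beta(t)\|\ge1/c\quad\text{if }t\in[n,n+1]\text{ and }\alpha_n\ne\beta_n .
\end{gathered}
\end{equation}
Note that $\|z^\alpha(t)-z^\beta(t)\|\le\|z^\alpha(t)-z^\beta(s)\|+c|t-s|$. So the map $(t,z^\alpha(t))\mapsto\dot z^\alpha(t)$ is well defined and $c$-Lipschitz.

Kirszbraun's theorem \cite[2.10.43]{Fed} extends a Lipschitz map between Euclidean spaces from any subset, with the same constant. Composing the extension with the projection onto a ball, we obtain an extension $V$ that is $c$-Lipschitz and bounded by $c$. With $\hat x=x/\|x\|$, put
\[
b_0(t,x)=\|x\|\big[V(t,\hat x)-\langle V(t,\hat x),\hat x\rangle\hat x\big],\qquad b_0(t,0)=0 .
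\]
This drift is continuous and $c$-Lipschitz in $x$, and $b_0(t,rz^\alpha(t))=r\dot z^\alpha(t)$ for all $r\ge0$.
\medskip

{\bf Step 3.} Fix a smooth nonzero $\psi:\R\to[0,1]$ with compact support in $(0,1)$. For $n\ge0$ and $1\le i\le k$ put $\psi_{n,i}(t)=\psi(3k(t-n-\frac13)-i+1)$. These functions have disjoint supports, contained in $[n+\frac13,n+\frac23]$.

Let $\alpha_{n,i}$ be the $i$-th sign of $\alpha_n$. By \eqref{code}, the map $(t,z^\alpha(t))\mapsto\alpha_{n,i}$, $t\in[n,n+1]$, is well defined and $c$-Lipschitz. Extend it to a $c$-Lipschitz function $U_{n,i}$ with values in $[-1,1]$. For $\varsigma>0$ take
\[
b=b_0,\qquad g(t,x)=\varsigma\sum_{n,i}\psi_{n,i}(t)U_{n,i}(t,\hat x)\,x .
\]
Then \Hy1--\Hy3 hold with $h=-c_1$ and $\sigma_1=c\varsigma$, where $c_1$ is independent of $k$ and $\varsigma$. For every $\alpha$ and every $r_0>0$, the path $r(t)z^\alpha(t)$ is a solution, where
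\begin{equation}\label{radius}
r(t)=r_0\exp\Big\{\varsigma\sum_{n,i}\alpha_{n,i}\int_0^t\psi_{n,i}\,dB\Big\}.
\end{equation}
Given the noise path, choose $\alpha_{n,i}$ to be the sign of $\int\psi_{n,i}\,dB$. By the ergodic theorem and self-similarity, almost surely
\begin{equation}\label{rate}
\lim_{N\to\infty}\frac1N\log r(N)=\varsigma k(3k)^{-H}E\Big|\int\psi\,dB\Big| .
\end{equation}
This equals $c_1+2$ for some $\varsigma\le ck^{H-1}$, which proves (ii).
\medskip

{\bf Step 4.} There are unit vectors $e_a\in\R^{4k^3}$, $a\in\{\pm1\}^k$, with $|\langle e_a,e_{a'}\rangle|\le1/k$ for $a\ne a'$. Indeed, by Hoeffding's inequality, independent normalized random sign vectors fail to have this property with probability at most $4^ke^{-2k}<1$. Add one more dimension, spanned by a unit vector $e_0$.

Fix a smooth $1$-periodic $\vartheta$ with values in $[0,\frac\pi2]$, equal to $0$ near the integers and to $\frac\pi2$ on $[\frac13,\frac23]$. Put
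\[
\tilde z^\alpha(t)=\big(\cos\vartheta(t)\,e_0+\sin\vartheta(t)\,e_{\alpha_n}\big)\otimes z^\alpha(t),\qquad t\in[n,n+1].
\]
These curves again satisfy \eqref{code}. If $\alpha_n=\beta_n$, the first factors coincide. Otherwise $\langle\tilde z^\alpha,\tilde z^\beta\rangle\le\max\{\langle z^\alpha,z^\beta\rangle,\frac12\}$, so the curves are separated. Let $\tilde b_0$ be the drift built from them as in Step 2.

We work with pairs $x=(x_1,x_2)$ of such tensors. The dimension is $2(4k^3+1)(2k+1)\le30k^4$. Let $\mathcal Jx=(x_2,-x_1)$, and let $E_a$ be the subspace where $x_1,x_2\in e_a\otimes\R^{2k+1}$. On $\bigcup_aE_a$ define $M_i^\pm(x)=\pm a_i\mathcal Jx$ for $x\in E_a$.

Vectors from different $E_a$ satisfy $|\langle x,y\rangle|\le\|x\|\|y\|/k$, and hence $\|x\|^2+\|y\|^2\le2\|x-y\|^2$. Also $\mathcal J$ is a skew isometry that preserves each $E_a$. Therefore each $M=M_i^\pm$ satisfies, on $\bigcup_aE_a$,
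\[
\langle M(x)-M(y),x-y\rangle\le\tfrac2k\|x-y\|^2,\qquad\|M(x)-M(y)\|\le2\|x-y\| .
\]
Thus $\mathrm{Id}+M/k$ is $(1+4/k^2)$-Lipschitz there. Extending this map by Kirszbraun's theorem gives a Lipschitz extension of $M$ to the whole space, with $\langle M(x)-M(y),x-y\rangle\le\frac4k\|x-y\|^2$.

Let $\tilde\psi$ be a function like $\psi$ that equals $1$ on the support of $\psi$, and define $\tilde\psi_{n,i}$ accordingly. Take
\begin{align*}
b(t,x)&=\big(\tilde b_0(t,x_1),\tilde b_0(t,x_2)\big)+\frac\pi4\sum_{n,i}\Big[(\tilde\psi_{n,i}'(t))_+M_i^+(x)+(-\tilde\psi_{n,i}'(t))_+M_i^-(x)\Big],\\
C(t)x&=\varsigma\sum_{n,i}\psi_{n,i}(t)\,(x_1,-x_2).
\end{align*}
Since $|\tilde\psi_{n,i}'|\le ck$, assumption \Hy1 holds with $h=-c_1$ for a new constant $c_1$ independent of $k$. Moreover $\|C(t)\|\le\varsigma$.

Put $\phi^\alpha=\frac\pi4(1-\sum_{n,i}\alpha_{n,i}\tilde\psi_{n,i})\in[0,\frac\pi2]$. With $r$ from \eqref{radius}, let
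\[
x=r\,(\cos\phi^\alpha\,\tilde z^\alpha,\ \sin\phi^\alpha\,\tilde z^\alpha).
\]
On the support of $\tilde\psi_{n,i}$ we have $x\in E_{\alpha_n}$. There the sum in $b$ equals $\frac\pi4\alpha_{n,i}\tilde\psi_{n,i}'\mathcal Jx$, which is the term produced by differentiating $\phi^\alpha$. On the support of $\psi_{n,i}$ we have $(x_1,-x_2)=\alpha_{n,i}x$. Hence $x$ is a solution with $\|x\|=r$, and \eqref{rate} proves (iii).
\end{proof}

\begin{remark}
(i) The system in Theorem \ref{sharp}(iii) has the form studied in \cite{DHC}. If $b$ is $L$-Lipschitz and satisfies \eqref{hs}, write $b=-\mu x+F$. Then $\mathrm{Lip}(F)\le(\mu^2-2\mu h+L^2)^{1/2}$, so $\mu-\mathrm{Lip}(F)\ge h/2$ for large $\mu$. For a linear diffusion coefficient and a nonlinear drift, the best dimension factor thus lies between $d^{(1/H-1)/4}$ and $d^{1/H-1}$. We have not determined it in this subclass, nor the best values of $\kappa$ and $\kappa_1$.

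(ii) The two-point condition on $b$ cannot be weakened to $\langle x,b(t,x)\rangle\le-h\|x\|^2$. In Step 3 with $k=1$ we have $\langle x,b\rangle=0$ and exponent at least $c\varsigma$. Take $\varsigma=c\sigma\lambda^{-H}$, speed up time by $\lambda$, and add $-hx$ to the drift. The exponent is then at least $c\sigma\lambda^{1-H}-h$, which is positive for large $\lambda$.

(iii) No criterion in terms of $h,\sigma,d$ alone exists for $H<\frac12$. Step 1 is valid for every continuous $Z$, if \eqref{coop} is read as the ordinary equation for $(e^{-Z}x_1,e^Zx_2)$. Take $dZ=\sigma\cos(2\pi kt)dB$ and $\phi_k(t)=\phi(t)\cos(2\pi kt)\mathbf 1_{[0,1]}(t)$. The variance of $\int_0^1\phi\,dZ$ is $c\sigma^2\int|\hat\phi_k(\zeta)|^2|\zeta|^{1-2H}d\zeta$, which tends to infinity with $k$. So does the exponent.

(iv) Nor is there such a criterion for a fixed path $\omega$ of infinite variation on every interval. In the scalar equation $dx=-hx\,dt+\sigma u(t)x\,d\omega$, one can choose a smooth $u$ with $|u|\le1$ and $\sigma\int_n^{n+1}u\,d\omega>h+1$ for all $n$. The null set in Theorem \ref{main} must therefore depend on the coefficients.
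\end{remark}

\section{Applications: Existence of random attractors}

Consider the autonomous system
\begin{equation}\label{aut}
dx(t)=b(x(t))dt+g(x(t))dB(t).
\end{equation}
Here $b$ is locally Lipschitz, $g$ is of class $C^2$, and \eqref{hs} holds with constants $h,\sigma>0$. The values $b(0)$ and $g(0)$ are arbitrary. We use the canonical path space with the ergodic shift $\theta_t\omega=\omega(t+\cdot)-\omega(t)$.

A random set $D$ is \emph{tempered} if $D(\omega)\subset\cB_{r(\omega)}$, where $\log^+r(\theta_t\omega)=o(|t|)$ as $t\to\pm\infty$. Let $\varphi$ be a continuous random dynamical system. A \emph{random pullback attractor} is an invariant tempered compact random set $\mathcal A$ such that, for every tempered $D$, the Hausdorff semidistance from $\varphi(t,\theta_{-t}\omega)D(\theta_{-t}\omega)$ to $\mathcal A(\omega)$ tends to $0$. Such an attractor exists if some tempered closed ball is \emph{absorbing}, that is, contains each of these images for all large $t$ (see \cite{CK}).

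\begin{theorem}\label{attractor}
System \eqref{aut} generates a continuous random dynamical system in forward time. If $h>\mu:=\kappa d^{1/H-1}\sigma^{1/H}$, it has a random pullback attractor.
\end{theorem}

\begin{proof}
{\bf Step 1} restates Proposition \ref{tail} for \eqref{aut} and excludes explosion. {\bf Step 2} constructs a tempered absorbing ball.
\medskip

{\bf Step 1.} The field $b$ points inwards on large spheres, so it has a zero. After a translation, $b(0)=0$. Put $R_*=1+\|g(0)\|/\sigma$. On an interval $[a,a']$, the path $e^{h(t-a')}x(t)$ solves an equation to which Proposition \ref{tail} applies with any $R_0\ge R_*$.

Letting $N\to\infty$ there, we see that almost surely no solution explodes, whatever its initial time and value. This event is shift invariant. By Remark \ref{rem}(ii), the solutions define a continuous cocycle $\varphi$ on it.

Now take $N=\lfloor\mu(a'-a)/\kappa\rfloor+1$. For $R\ge R_*$ we obtain an event $E(a,a',R)$ outside which all solutions satisfy
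\begin{equation}\label{window}
e^{h(s-a')}\|x(s)\|\le R\ \Longrightarrow\ e^{h(t-a')}\|x(t)\|\le Re^{\mu(a'-a)+\kappa},\qquad a\le s\le t\le a' .
\end{equation}
Its probability is at most $2\exp\{-c_0(\mu(a'-a)/\kappa)^{2-2H}\}$.
\medskip

{\bf Step 2.} Choose $\eps>0$ and $\lambda>1$ with $(\mu+\eps)\lambda<h$. Put $t_i=\lambda^i$ and $n_i=t_{i+1}-t_i$. Let $i_0(\omega)\ge1$ be the least index such that the following hold for all $i\ge i_0$:
\begin{itemize}
\item $(\mu+\eps)n_i+\kappa\le hn_{i-1}$;
\item neither $E(-t_{i+1},-t_i,R_*e^{\eps n_i})$ nor $E(-t_i,0,R_*)$ occurs.
\end{itemize}
The probability bound in Step 1 gives $Et_{i_0}<\infty$.

Let $D$ be tempered, and start a solution in $D(\theta_{-t}\omega)$ at a time $-t\in[-t_{i+1},-t_i]$. For large $t$ we have $i\ge i_0$ and $\|x(-t)\|\le R_*e^{\eps n_i}$. By \eqref{window}, $\|x(-t_i)\|\le R_*e^{hn_{i-1}}$. This implies the premise of \eqref{window} on the next interval $[-t_i,-t_{i-1}]$. By induction, $\|x(-t_{i_0})\|\le R_*e^{hn_{i_0-1}}\le R_*e^{ht_{i_0}}$. A last application of \eqref{window}, on $[-t_{i_0},0]$, gives
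\[
\sup_{0\le u\le1}\|x(-u)\|\le r(\omega):=R_*\exp\{h+\kappa+\mu t_{i_0}\},\qquad E\log r<\infty .
\]
Applied to $\theta_u\omega$, this shows that the ball of radius $r(\theta_u\omega)$ is absorbing at $\omega$ for every $u\in[0,1]$. Hence so is the ball of radius $r^*(\omega)=\exp\int_0^1\log r(\theta_u\omega)du$. By Birkhoff's theorem,
\[
\log r^*(\theta_t\omega)=\int_t^{t+1}\log r(\theta_u\omega)du=o(|t|),
\]
so this ball is tempered.
\end{proof}

Unlike \cite{DHC}, where the noise is small relative to a Lipschitz drift, we do not assert that the attractor is a single point.

\begin{example}
In $\R^2$ let $b(x)=(-hx_1-x_1^3+\nu x_2,\,-hx_2-\nu x_1)$ and $g(x)=Cx+g_0$, with $C\ne0$. The part of $b$ perpendicular to $x$ grows cubically, so the growth assumptions of \cite{DHC,DH,Duc,DHC2} fail. Theorem \ref{attractor} gives an attractor for every rotation speed $\nu$, as soon as $h>\kappa2^{1/H-1}\|C\|^{1/H}$.
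\end{example}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{orth}]
For $s<t$ we have
\[
(t-s)^{2H-2}=(2-2H)(3-2H)\int_{-\infty}^s\int_t^\infty(v-u)^{2H-4}dv\,du .
\]
Insert this in \eqref{HLS}, and let $F(t)=\int_{-\infty}^tf$. With a constant $c_H'$ depending only on $H$, we obtain
\[
E\Big(\int\langle f,dB\rangle\Big)^2=c_H'\iint_{u<v}\|F(v)-F(u)\|^2(v-u)^{2H-4}du\,dv .
\]
The primitive $F_i$ of $f_i$ vanishes outside the interior of the $i$-th interval. So for given $u,v$, at most two of the vectors $F_i(v)-F_i(u)$ are nonzero. Hence
\[
E\Big(\sum_i\int\langle f_i,dB\rangle\Big)^2\le2\sum_iE\Big(\int\langle f_i,dB\rangle\Big)^2,
\]
and \eqref{HLS} finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cond}]
Put $k(r)=c_H(H-\frac12)r^{H-3/2}$. For $r>u$ let $\zeta(r,u)=\int_{-\infty}^uk(r-v)dW(v)$, taken in its continuous version. Then
\begin{equation}\label{dec}
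\int_J\langle f,dB\rangle=\int_J\langle f(r),\zeta(r,u)\rangle dr+Z(f),\qquad Z(f):=\int_J\Big\langle\int_v^{u'}k(r-v)f(r)dr,\,dW(v)\Big\rangle .
\end{equation}
For $\cF_u$-measurable step functions this is the Mandelbrot--Van Ness formula. The general case follows by passing to the limit, in probability, in the Riemann sums. Given $\cF_u$, the variable $Z(f)$ is centered Gaussian. By Young's convolution inequality, its variance is at most $\|k\|^2_{L^1(0,\tau)}\|f\|^2_{L^2(J)}\le c\tau^{2H}$.

Let $\beta=\gamma+1/\rho<H$ and define
\[
\eta(r)=\sup_{0<l\le1}l^{1-\beta}\|\zeta(r,r-l)\| .
\]
This is a fixed functional of the shifted increments of $W$, so it is stationary and ergodic. The process $u\mapsto\zeta(r,u)$ is a Gaussian martingale with $\|\zeta(r,u)\|_{L^\rho}=c(r-u)^{H-1}$. Doob's inequality on each range $2^{-i-1}\le l\le2^{-i}$ gives $\|\eta(r)\|_{L^\rho}\le c\sum_{i\ge0}2^{-i(H-\beta)}\le c$.

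Finally define $\rho'$ by $\frac1{\rho'}=\frac12-\frac1\rho$. Then $\beta-1+\frac1{\rho'}=\gamma-\frac12>0$. By H\"older's inequality, the first term on the right of \eqref{dec} is at most
\[
\|f\|_{L^2(J)}\,\|(\cdot-u)^{\beta-1}\|_{L^{\rho'}(J)}\,\|\eta\|_{L^\rho(J)}\le c\,\tau^{1/2}\tau^{\gamma-1/2}\|\eta\|_{L^\rho(J)}
\]
in absolute value.
\end{proof}

\end{document}
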